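# Sharp Identification of Dose Responses with Hidden Confounders

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observational dose-response curve is only as credible as the claim that no confounder was missed. The infinitesimal marginal sensitivity model (δMSM) relaxes that claim by limiting how quickly hidden selection can change with the dose. Existing dose-response bounds under this model are approximate or conservative. We determine the identified set in closed form, for any outcome distribution and any propensity, with no Taylor expansion and no anchor point. The extremal outcomes come from shifting observed quantiles on the Laplace scale, and every curve between the resulting bounds is attainable. The pointwise bounds remain sharp when one bounded confounder must explain all doses, and a related construction proves that recent bounds on the average derivative effect are sharp. For contrasts between two doses, a shared confounder generally breaks joint attainment. The closed form then overstates the worst-case bias by at most a factor of two, and this factor is optimal. On a bounded dose range, linear programs give sharp contrasts, and sharp bounds with an anchor point, to any prescribed accuracy.

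## 1 Introduction

A study of a continuous treatment reveals the outcome at dose $t$ only among people who took dose $t$. To predict what would happen if everyone took it, one must say how the others differ from them. It is natural to suppose that people who chose similar doses are similar, even in their unmeasured traits. The δMSM of Marmarelis et al. [2023] formalizes this with a single parameter $\Gamma$.

A sensitivity analysis should report exactly what its model leaves undetermined. An interval that is too wide discards findings that the assumptions support, and an approximate interval may exclude the truth. This paper gives the exact answer for the δMSM.

### 1.1 Related works

For binary treatments, Dorn and Guo [2023] found sharp bounds under the marginal sensitivity model (MSM) of Tan [2006]. They also showed that one confounder attains the bounds for both arms. The continuous model of Jesson et al. [2022] bounds a ratio of propensities rather than its rate of change, and its sharp bounds are known [Frauen et al., 2023; Baitairian et al., 2024]. Junzhe Zhang [2026] obtains sharp bounds under Lipschitz conditions on counterfactual means. These results concern other models.

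Marmarelis et al. [2023] bound the potential-outcome density under the δMSM using a second-order expansion, trust weights, an anchor point, and the neglect of one derivative term. They pose sharp identification as an open problem. Two later papers are closest to ours.

- Dalal and Tchetgen Tchetgen [2025] bound the dose response under a class of models that includes a latent-confounder version of the δMSM. Their formula compares the target dose with one assigned dose at a time. We show that it is valid but not sharp for this model (§6).
- Jeffrey Zhang [2025] bounds the average derivative effect under the same latent model and leaves attainability open. We prove attainability (§3).

Our basic inequality comes from differential privacy. With the dose in the role of the database, the δMSM is the Lipschitz privacy condition of Koufogiannis et al. [2015]. The function $g_r$ below is a reflection of the Laplace trade-off function, which Dong et al. [2022] obtain as a limit of group privacy. Gu et al. [2023] construct stochastically extremal private mechanisms on line graphs, and Fernandes et al. [2021] prove an optimality property of the Laplace mechanism. Lemma 1 is a continuous form of these ideas, and we do not claim it as new. A failure of sharp bounds to combine, in a different model with binary treatment, is studied by Qi and Xiong [2026].

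### 1.2 Contributions

We characterize the identified set of potential-outcome laws and of whole dose-response curves (§2). Under a single confounder, we give sharp bounds for monotone dosing policies and the average derivative effect, and we settle when the bounds at two doses combine for continuous outcomes (§3). We then add the anchor point and obtain sharp bounds on probabilities and densities (§4). A linear program with an explicit error bound handles anchored means and single-confounder contrasts (§5).

### 1.3 Problem Statement

**Potential outcomes.** We observe covariates $X$, a treatment $T$ in a nondegenerate interval $\mathcal T\subseteq\mathbb R$, and a real outcome $Y=Y_T$. As in Marmarelis et al. [2023], two predictors are given. The propensity $\pi(\cdot\mid x)$ is the law of $T$ given $X=x$, and has support $\mathcal T$. The outcome law $F_t(\cdot\mid x)$ of $Y$ given $T=t,X=x$ is specified for every $t$.

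**On notation.** We condition on $X=x$ and suppress it unless we average over covariates. We use $F_t$ for both the law and its distribution function. Write $S_t=1-F_t$ for the survival function, $Q_t$ for the quantile function, and $\mu_t$ for the mean. Let
$$D_t=\int\min\{F_t(y),S_t(y)\}\,dy,$$
which is the mean absolute deviation from a median. Throughout, $\Gamma>1$ and $\kappa=\log\Gamma$.

The variable $Z$ is standard Laplace, with density $e^{-|z|}/2$ and distribution function $L$. It is independent of $(X,T)$, and $\mathrm{Lap}(c)$ denotes the law of $Z+c$.

**Quantities of interest.** If $P_\tau$ is the law of $Y_t$ given $T=\tau$, then the law of $Y_t$ is
$$\nu=\int P_\tau\,\pi(d\tau).\tag{1}$$
Its mean is the conditional average potential outcome (CAPO). Averaging over $X$ gives the average potential outcome (APO).

**Sensitivity.** We state the model without densities.

**Definition 1 (Admissible family).** A family of laws $(P_\tau)_{\tau\in\mathcal T}$ is *admissible* if
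$$P_\tau(A)\le\Gamma^{|\tau-\tau'|}P_{\tau'}(A)\quad\text{for all events }A\text{ and all }\tau,\tau'.\tag{2}$$

**Definition 2 (δMSM and latent δMSM).** Consider models that reproduce the observed distribution.

- The *δMSM* holds if, for every $t$, the laws $P_\tau$ of $Y_t$ given $T=\tau$ form an admissible family with $P_t=F_t$.
- The *latent δMSM* holds if $Y_t=\phi(t,X,U)$ for a measurable $\phi$, the laws of $U$ given $T=\tau$ form an admissible family, and $\phi(t,X,U)$ has law $F_t$ under the member with $\tau=t$. Independent outcome noise is absorbed into $U$.

By Bayes' rule, the original condition $|\partial_\tau\log\{p(\tau\mid y_t,x)/p(\tau\mid x)\}|\le\kappa$ says that $\log p(y_t\mid\tau,x)$ is $\kappa$-Lipschitz in $\tau$. This is (2). Remark 1 shows that insisting on differentiability does not change the bounds on means. The latent version is the model of Jeffrey Zhang [2025].

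We use two immediate facts repeatedly.

- **(F1)** If $c(\tau)$ is $\kappa$-Lipschitz, then $\mathrm{Lap}(c(\tau))$ is admissible.
- **(F2)** Admissibility is preserved by applying a Markov kernel that does not depend on $\tau$, and by mixing with fixed weights.

In particular, the latent δMSM implies the δMSM, and all identified sets of laws or means are convex.

## 2 The Sharp Identified Set

### 2.1 How Fast Probabilities Can Move

For $r\ge0$ and $R=\Gamma^r$, define
$$g_r(u)=L\big(L^{-1}(u)+\kappa r\big)=\begin{cases}Ru,&0\le u\le \frac1{2R},\\[2pt] 1-\frac1{4Ru},&\frac1{2R}\le u\le\frac12,\\[2pt] 1-\frac{1-u}{R},&\frac12\le u\le1.\end{cases}\tag{3}$$

**Lemma 1.** *An admissible family satisfies $P_\tau(A)\le g_{|\tau-t|}(P_t(A))$ for all $A,t,\tau$. Equivalently, $\tau\mapsto L^{-1}(P_\tau(A))$ is $\kappa$-Lipschitz whenever it is finite.*

*Proof.* Put $u=P_t(A)$ and $R=\Gamma^{|\tau-t|}$. Take a dose $s$ between $t$ and $\tau$, and let $a=\Gamma^{|s-t|}$. Apply (2) to $A$ from $t$ to $s$, and to $A^c$ from $s$ to $\tau$. This gives
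$$P_\tau(A)\le1-\frac aR\big(1-P_s(A)\big)\le 1-\frac{a-a^2u}{R}.\tag{4}$$
Every $a\in[1,R]$ is available. The best is $1/(2u)$ clipped to $[1,R]$, which yields (3). ∎

The proof shows that $g_r$ is a minimum of affine functions with slopes in $[1/R,R]$. It is therefore concave and increasing. Moreover, $\log L'$ is 1-Lipschitz and $L'(L^{-1}(u))=\min(u,1-u)$. Integrating $L'$ gives
$$(1-\Gamma^{-r})\min(u,1-u)\le g_r(u)-u\le(\Gamma^r-1)\min(u,1-u).\tag{5}$$

### 2.2 The Complete Framework

We first check that an admissible family for finitely many doses extends to a full causal model.

**Lemma 2.** *Let $t_1,\dots,t_k$ be distinct doses. Let $(P_\tau)$ be an admissible family on $\mathbb R^k$ such that the $j$th marginal of $P_{t_j}$ is $F_{t_j}$ for each $j$. Then there is a latent δMSM in which $(Y_{t_1},\dots,Y_{t_k})$ has law $P_\tau$ given $T=\tau$.*

*Proof.* Draw $W\sim P_T$ and independent uniform variables $\xi_j$. Put
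$$V_j=(1-\xi_j)F_{t_j}(W_j-)+\xi_jF_{t_j}(W_j),\qquad U=(V_1,\dots,V_k).$$
The conditional laws of $U$ are admissible by (F2). Given $T=t_j$, the variable $V_j$ is uniform and $W_j=Q_{t_j}(V_j)$ almost surely. Admissible laws have the same null sets. Hence this identity holds given any $T=s$, and the distribution function $H_{j,s}$ of $V_j$ given $T=s$ is continuous.

Define $Y_s=Q_s(H_{j,s}(V_j))$, where $j$ is the first index for which $t_j$ is nearest to $s$. Given $T=s$, this has law $F_s$. Also $Y_{t_j}=W_j$, because $H_{j,t_j}$ is the identity. ∎

If $Q_s(v)$ is jointly continuous, the constructed $Y_s$ is continuous in $s$ near each $t_j$. Thus sharpness will not rest on altering a model at an isolated dose.

The propensity enters the bounds through the concave function
$$G_t(u)=\int g_{|\tau-t|}(u)\,\pi(d\tau).$$

**Theorem 1 (Sharp identification).**

*(a) Fix $t$ and $x$. A law $\nu$ is the law of $Y_t$ in some δMSM if and only if*
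$$\nu(A)\le G_t\big(F_t(A)\big)\quad\text{for every Borel set }A.\tag{6}$$
*The latent δMSM gives the same set.*

*(b) If $\mu_t$ is finite, the largest and smallest values of the CAPO in either model are*
$$\begin{aligned}\overline m(t)&=\mathbb E\,Q_t\big(L(Z+\kappa|T-t|)\big)=\mu_t+\int\big[G_t(S_t(y))-S_t(y)\big]dy,\\ \underline m(t)&=\mathbb E\,Q_t\big(L(Z-\kappa|T-t|)\big)=\mu_t-\int\big[G_t(F_t(y))-F_t(y)\big]dy.\end{aligned}\tag{7}$$

*(c) Suppose these bounds are finite for all $(t,x)$. A measurable function $m(t,x)$ is the CAPO of one δMSM, at all doses and covariates simultaneously, if and only if $\underline m\le m\le\overline m$. If the bounds are integrable over $X$, the possible APO curves are exactly the measurable curves between $\mathbb E\,\underline m(t,X)$ and $\mathbb E\,\overline m(t,X)$.*

*Proof.* (a) Necessity follows from Lemma 1 and (1).

For sufficiency we use Blackwell's theorem for pairs of laws [Blackwell, 1953; Torgersen, 1991], which says the following. Let $\lambda_0,\lambda_1,F,\nu$ be laws on $\mathbb R$. Suppose that for every measurable $f:\mathbb R\to[0,1]$ there is a measurable $\tilde f:\mathbb R\to[0,1]$ with
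$$\int\tilde f\,d\lambda_0\le\int f\,dF,\qquad\int\tilde f\,d\lambda_1\ge\int f\,d\nu.$$
Then one Markov kernel $K$ carries $\lambda_0$ to $F$ and $\lambda_1$ to $\nu$.

Take $F=F_t$, $\lambda_0=\mathrm{Lap}(0)$, and $\lambda_1=\int\mathrm{Lap}(\kappa|\tau-t|)\,\pi(d\tau)$. Given $f$, let $u=\int f\,dF_t$. By (6) and Jensen's inequality,
$$\int f\,d\nu=\int_0^1\nu(f>v)\,dv\le\int_0^1G_t\big(F_t(f>v)\big)\,dv\le G_t(u).$$
The indicator $\tilde f$ of $\{z>-L^{-1}(u)\}$ has integral $u$ under $\lambda_0$ and $G_t(u)$ under $\lambda_1$. So $K$ exists.

Let $P_\tau$ be the image of $\mathrm{Lap}(\kappa|\tau-t|)$ under $K$. This family is admissible, has $P_t=F_t$, and averages to $\nu$. Lemma 2 realizes it in a latent δMSM.

(b) Define, for all $t$ at once,
$$Y_t^\pm=Q_t\big(L(Z\pm\kappa|T-t|)\big).$$
By (F1) and (F2), each of these two processes obeys the δMSM. Each reproduces the data, since $Y_T^\pm=Q_T(L(Z))$. Because $Q_t(v)>y$ exactly when $v>F_t(y)$, the symmetry of $Z$ gives
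$$\mathbb P(Y_t^+>y)=G_t(S_t(y)),\qquad\mathbb P(Y_t^-\le y)=G_t(F_t(y)).$$
By (6), these are the stochastically largest and smallest possible laws. Integrating over $y$ gives (7).

(c) Write $m=w\overline m+(1-w)\underline m$ with $w(t,x)\in[0,1]$ measurable. Let $\xi$ be an independent uniform variable. Set $Y_t=Y_t^+$ if $\xi\le w(t,X)$, and $Y_t=Y_t^-$ otherwise. This is a δMSM by (F2), and its CAPO is $m$. For APO curves, take $w$ independent of $x$. ∎

The quantiles of $Y_t^\pm$ are likewise the sharp quantile bounds. The next consequence is the exact form of the density bound sought by Marmarelis et al. [2023]. Put
$$M_\pm=\int\Gamma^{\pm|\tau-t|}\,\pi(d\tau).$$

**Corollary 1.** *Every possible law of $Y_t$ satisfies $M_-\le d\nu/dF_t\le M_+$, and neither constant can be improved if $F_t$ has no atoms. If $\mu_t$ is finite, both $\overline m(t)-\mu_t$ and $\mu_t-\underline m(t)$ lie between $(1-M_-)D_t$ and $(M_+-1)D_t$.*

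*Proof.* The density bounds follow from (1) and (2). They are sharp for the law of $Y_t^+$, because $G_t(u)/u\uparrow M_+$ as $u\downarrow0$, and $1-G_t(1-u)=M_-u$ for $u\le1/2$. The last assertion follows from (5) and (7). ∎

In particular, the bounds are finite whenever $Y$ is bounded, or $\mu_t$ and $M_+$ are finite.

**Remark 1 (Smooth models).** In $Y_t^\pm$, replace the Laplace law by the law with density proportional to $\exp(-\sqrt{z^2+\eta^2})$, and replace $L$ accordingly. Replace $|\tau-t|$ by $\sqrt{(\tau-t)^2+\eta^2}-\eta$. The counterfactual densities are then smooth in $\tau$, with logarithmic derivative at most $\kappa$ in absolute value. As $\eta\downarrow0$, the tail probabilities converge to those of $Y_t^\pm$. They do so from within the bounds (6), so the means converge to (7) by Fatou's lemma.

### 2.3 Other Dose Sets

The argument also covers vector, ordinal, and zero-inflated treatments.

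**Proposition 1.** *Theorem 1 holds for a convex set $\mathcal T\subseteq\mathbb R^p$, with $|\cdot|$ any norm. It holds for an arbitrary set $\mathcal T\subseteq\mathbb R$, with the integral expressions in (7), if $g_{|\tau-t|}$ is replaced by*
$$g_{t,\tau}(u)=\inf\Big\{1-\Gamma^{-|\tau-s|}\big(1-\Gamma^{|s-t|}u\big):\ s\in\mathcal T\text{ between }t\text{ and }\tau\text{, inclusive}\Big\}.$$

The proof is in §A. Two doses give the bounds of Dorn and Guo [2023]. Equally spaced doses give the extremal family of Gu et al. [2023].

Dalal and Tchetgen Tchetgen [2025, Proposition 1] propose the sensitivity functions $\max(\Upsilon_t/\Upsilon_{t'},\Upsilon_{t'}/\Upsilon_t)$ for their marginal model. Measuring dose by $\log\Upsilon_t$ and taking $\Gamma=e$, Proposition 1 gives the sharp pointwise bounds for all of them.

## 3 One Confounder for All Doses

The δMSM restricts each potential outcome separately. The latent model asks one bounded confounder to explain them all. By Theorem 1(a), this makes no difference at a single dose. We now consider questions that involve several.

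### 3.1 Policies and Derivatives

A policy moves a person from dose $T$ to dose $d(T,X)\in\mathcal T$. Constant doses, shifts, and caps are all nondecreasing in $T$.

**Theorem 2.** *Let $d$ be measurable and nondecreasing in its first argument, and abbreviate $d=d(T,X)$. Under the latent δMSM, the identified set of $\mathbb E\,Y_d$ is the closed interval with endpoints*
$$\mathbb E\,Q_d\big(L(Z\pm\kappa|T-d|)\mid X\big),$$
*provided these expectations are finite.*

*Proof.* Fix $x$ and $\tau$. Lemma 1, applied to $Y_{d(\tau)}$, places its law given $T=\tau$ stochastically between the laws of $Q_{d(\tau)}(L(Z\pm\kappa|\tau-d(\tau)|))$. This proves validity.

For attainment, fix a base dose $\tau_0$ and put
$$c(\tau)=\kappa\int_{\tau_0}^\tau\operatorname{sign}\big(s-d(s)\big)\,ds.$$
If $d(\tau)<s<\tau$, then $d(s)\le d(\tau)<s$. If $\tau<s<d(\tau)$, then $d(s)>s$. In either case,
$$c(\tau)-c(d(\tau))=\kappa|\tau-d(\tau)|.$$
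Let $U=Z+c(T)$ and $Y_s=Q_s\big(L(\pm[U-c(s)])\big)$. By (F1), each sign gives a latent δMSM, jointly measurable in $x$. In it, $Y_d=Q_d\big(L(\pm Z\pm\kappa|T-d|)\big)$ with equal signs. So both endpoints are attained, and mixtures give the values between them. ∎

The average derivative effect is $\theta=\lim_{\delta\to0}\delta^{-1}\mathbb E[Y_{T+\delta}-Y_T]$.

**Corollary 2.** *Let $\mathcal T=\mathbb R$ and $\mathbb E|Y|<\infty$. Suppose that $\mu_t(x)$ has a bounded derivative $\dot\mu_t(x)$ in $t$, and that $D_t(x)$ is bounded and continuous in $t$. Among latent δMSMs in which $\theta$ exists, its possible values form the closed interval with endpoints*
$$\mathbb E\,\dot\mu_T(X)\pm\kappa\,\mathbb E\,D_T(X).$$

*Proof.* Lemma 1 and (5) give
$$\big|\mathbb E[Y_{T+\delta}\mid T,X]-\mu_{T+\delta}\big|\le(\Gamma^{|\delta|}-1)D_{T+\delta}.$$
In the models $U=Z-\kappa T$, $Y_s=Q_s(L(\pm[U+\kappa s]))$, inequality (5) shows that this conditional mean equals $\mu_{T+\delta}\pm\kappa\delta(1+O(\delta))D_{T+\delta}$. Subtract $\mu_T$, divide by $\delta$, and apply dominated convergence. Mixtures fill the interval. ∎

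After an integration by parts, this is the interval of Jeffrey Zhang [2025, Propositions 1 and 2]. The new assertion is that it is attained.

### 3.2 Contrasts

The binary case suggests that one confounder should attain the upper bound at one dose together with the lower bound at another. For continuous outcomes this happens only at the two ends of the dose range.

Fix $x$ and doses $t_0\ne t_1$ at which (7) is finite. Let $\mathcal K$ be the identified set of $(\mathbb EY_{t_0},\mathbb EY_{t_1})$ under the latent δMSM. Let $\mathcal R$ be the rectangle given by (7).

**Theorem 3.**

*(a) The set $\mathcal K$ is compact and convex, and touches all four sides of $\mathcal R$. If $t_0$ and $t_1$ are the two endpoints of $\mathcal T$, then $\mathcal K=\mathcal R$.*

*(b) Otherwise, if $F_{t_0}$ and $F_{t_1}$ have no atoms, $\mathcal K$ contains no corner of $\mathcal R$.*

*(c) Let $B$ and $B_0$ be the maxima of the bias $\mathbb E[Y_{t_1}-Y_{t_0}]-(\mu_{t_1}-\mu_{t_0})$ over $\mathcal K$ and $\mathcal R$, respectively. Then $B_0/2\le B\le B_0$. The constant $1/2$ cannot be increased.*

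The proof is in §B. Subtracting the bounds (7) is thus sharp under the δMSM. Under the latent model it is conservative by at most a factor of two in the bias.

## 4 The Anchor Point

Marmarelis et al. [2023] also assume that $0\in\mathcal T$ and $p(\tau=0\mid y_t,x)=p(\tau=0\mid x)$. In our notation this says $P_0=\int P_\tau\,\pi(d\tau)$. We call such a family *anchored*. The bounds (7) remain valid under this assumption, but they can be narrowed.

**Theorem 4.** *Fix $t$ and $x$, and assume the δMSM with the anchor.*

*(a) Let $0<F_t(A)<1$ and $z=L^{-1}(F_t(A))$. Define*
$$\zeta_a^-(\tau)=\max\{z-\kappa|\tau-t|,\ a-\kappa|\tau|\},\qquad\zeta_a^+(\tau)=\min\{z+\kappa|\tau-t|,\ a+\kappa|\tau|\}.$$
*Then $L(a)$ is a possible value of $\mathbb P(Y_t\in A)$ if and only if*
$$|a-z|\le\kappa|t|\quad\text{and}\quad\int L(\zeta_a^-)\,d\pi\le L(a)\le\int L(\zeta_a^+)\,d\pi.$$

*(b) Let $J$ be the set of $\rho\in[\Gamma^{-|t|},\Gamma^{|t|}]$ such that*
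$$\int\max\{\Gamma^{-|\tau-t|},\rho\Gamma^{-|\tau|}\}\,\pi(d\tau)\le\rho\le\int\min\{\Gamma^{|\tau-t|},\rho\Gamma^{|\tau|}\}\,\pi(d\tau).$$
*Then $J$ is a compact interval containing $1$, and $d\nu/dF_t\in J$ almost everywhere. If $F_t$ has no atoms, no smaller closed interval has this property for all possible $\nu$.*

The proof is in §C. By convexity, the values in (a) form an interval containing $F_t(A)$, so its endpoints can be found by bisection. This gives the sharp anchored CAPO for binary outcomes, and sharp pointwise bounds on the distribution function of any outcome.

## 5 Estimating the Intervals

**The closed form.** Suppose $F_t$ is supported on $y_1<\dots<y_n$, as it is for a sample from the outcome predictor. Put $s_i=F_t([y_i,\infty))$ and $s_{n+1}=0$. Then
$$\overline m(t)=\sum_{i=1}^ny_i\,\big[G_t(s_i)-G_t(s_{i+1})\big].$$
The lower bound follows by negating the outcome. No optimization is needed.

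The formula is also stable. The function $G_t$ is $M_+$-Lipschitz, and $g_{|\tau-t|}(u)$ is $\kappa/2$-Lipschitz in $\tau$. For outcomes in $[0,1]$, plugging in estimates therefore changes each bound by at most
$$M_+W_1(\hat F_t,F_t)+\tfrac\kappa2W_1(\hat\pi,\pi),$$
where $W_1$ is the Wasserstein distance.

**The remaining cases.** Anchored means of general outcomes and latent contrasts can be handled together. Let $\mathcal T$ be compact, of length $H$, and let the outcome take values in a finite set $\mathcal Y$. Fix distinct doses $t_1,\dots,t_k$.

Let $\mathcal I$ be the identified set for the joint law of $(Y_{t_1},\dots,Y_{t_k})$ under the latent δMSM, with or without the requirement that the laws of $U$ be anchored. For $k=1$, Lemma 2 shows that this is also the identified set under the δMSM, with or without the anchor.

Let $N$ consist of the $t_j$, together with $0$ in the anchored case. Put
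$$\psi(\tau)=\operatorname{dist}(\tau,N),\qquad\beta=\int\psi\,d\pi>0.$$
Choose a grid $(\tau_i)$ of mesh at most $h$ that contains the endpoints of $\mathcal T$, the set $N$, and the kinks of $\psi$. Consider functions $q(\tau,w)$, for $w\in\mathcal Y^k$, that are linear in $\tau$ on each grid cell and satisfy the following.

1. Each $q(\tau_i,\cdot)$ is a probability vector, and the $j$th marginal of $q(t_j,\cdot)$ is $F_{t_j}$.
2. For all $i$ and $w$,
$$|q(\tau_{i+1},w)-q(\tau_i,w)|\le\kappa(\tau_{i+1}-\tau_i)\min\{q(\tau_i,w),q(\tau_{i+1},w)\}.$$
3. In the anchored case, $q(0,\cdot)=\int q(\tau,\cdot)\,\pi(d\tau)$.

These are finitely many linear constraints on the nodal values. The laws $\int q(\tau,\cdot)\,\pi(d\tau)$ therefore form a polytope $\mathcal I_h$.

**Theorem 5.** *We have $\mathcal I_h\subseteq\mathcal I$. Every law in $\mathcal I$ is within total variation distance*
$$\varepsilon=h\,\Gamma^H\Big(\kappa+\frac{1+\kappa H}{2\beta}\Big)$$
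*of a law in $\mathcal I_h$.*

The proof is in §D. For any $f:\mathcal Y^k\to[0,1]$, a linear program over $\mathcal I_h$ thus gives a value $V$ such that the sharp upper bound on $\mathbb Ef(Y_{t_1},\dots,Y_{t_k})$ lies in $[V,V+\varepsilon]$.

An outcome in $[0,1]$ can be rounded into $n$ equal bins, which changes each mean by at most $1/n$. Every model for the binned outcomes lifts to the original ones by drawing $Y_{t_j}$ from $F_{t_j}$ conditioned on its bin. Hence, for fixed $\Gamma$, $\pi$ and doses, a sharp contrast is computed to error $O(h+1/n)$ with $O(n^2/h)$ variables.

## 6 Discussion

**Contrasting the pairwise bound.** The formula of Dalal and Tchetgen Tchetgen [2025, Theorem 2] optimizes over likelihood ratios in $[1/R,R]$, where $R=\Gamma^{|\tau-t|}$. This amounts to replacing $g_r(u)$ by
$$\min\{Ru,\ 1-(1-u)/R\},$$
that is, to using only $a\in\{1,R\}$ in (4). It is exact when only the pair $(t,\tau)$ is constrained. The full model also constrains the doses in between.

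The pairwise function is strictly larger than $g_r$ on $1/(2R)<u<1/2$. Hence (7) is strictly tighter on both sides for every atomless outcome law with finite bounds. At $u=1/(R+1)$ the gap is $(R-1)^2/\{4R(R+1)\}$. This is of second order for weak confounding and tends to $1/4$ for strong confounding. Table 1 gives examples.

| $F_t$ | Pairwise | Sharp |
|---|---|---|
| Bernoulli$(0.1)$ | 0.900 | 0.722 |
| Uniform$[0,1]$ | 0.900 | 0.883 |
| Exponential$(1)$ | 3.047 | 2.924 |

*Table 1. Upper bounds on $\mathbb E[Y_t\mid T=\tau]$ when $\Gamma^{|\tau-t|}=9$.*

**Contrasting the original approximation.** Equation 8 of Marmarelis et al. [2023] bounds the reciprocal of $d\nu/dF_t$. Take a uniform propensity on $[0,1]$ and flat trust weights. Their interval has endpoints
$$1\pm\kappa\big(\tfrac12+|t-\tfrac12|\big)+O(\kappa^2).$$
Corollary 1 gives
$$1\pm\kappa\big(\tfrac14+(t-\tfrac12)^2\big)+O(\kappa^2).$$
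To first order, the exact interval is at most half as wide at every dose, even without the anchor assumption.

**Slopes of the curve.** If the bounds (7) are continuous and distinct near $t$, Theorem 1(c) allows the CAPO to have any slope at $t$. Bounding that slope therefore requires more than the δMSM. The derivative at each person's own dose is different, as Corollary 2 shows.

**Looking ahead.** We do not have closed forms for anchored means of general outcomes or for latent contrasts, and Theorem 5 requires bounded doses. Our results concern identification. Confidence bands for (7) remain to be developed.

## 7 Conclusion

The δMSM has an exact solution. Shifting the observed outcome on the Laplace scale by $\pm|T-t|\log\Gamma$ gives the extreme potential outcomes at all doses, and every mean curve between them is possible. A single confounder leaves the pointwise bounds unchanged and reduces the worst-case bias of a contrast by at most one half.

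## A Completing the Derivation for Other Dose Sets

For a convex set, apply Lemma 1 along the segment from $t$ to $\tau$. The map $\tau\mapsto|\tau-t|$ is 1-Lipschitz, so the rest of the proof is unchanged.

For a general $\mathcal T\subseteq\mathbb R$, inequality (4) proves validity. The function $g_{t,\tau}$ is concave, Lipschitz, and increases from $0$ to $1$. We show that the laws with distribution functions $g_{t,\tau}$ form an admissible family in $\tau$.

Fix one side of $t$. Let $\mathcal A$ be the closure of the set of values $\Gamma^{|s-t|}$, for doses $s$ on that side, including $s=t$. Let $\alpha(u)$ be the smallest point of $\mathcal A$ nearest to $1/(2u)$. For $\tau$ on that side, $R=\Gamma^{|\tau-t|}$ belongs to $\mathcal A$. Hence $a-a^2u$ is maximized over $\mathcal A\cap[1,R]$ at $a=\min\{\alpha(u),R\}$. The derivative of $g_{t,\tau}$, where it exists, is the corresponding slope $a^2/R$. So, for almost every $u$,
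$$\log g_{t,\tau}'(u)=2\min\{\log\alpha(u),\ \kappa|\tau-t|\}-\kappa|\tau-t|.$$
The right side is $\kappa$-Lipschitz in $\tau$ on each side of $t$ and vanishes at $\tau=t$. The family is therefore admissible, and it is uniform at $\tau=t$.

Use this family in place of $\mathrm{Lap}(\kappa|\tau-t|)$ in the proof of Theorem 1. In part (a), take $\tilde f$ to be the indicator of $[0,u]$. In parts (b) and (c), take $V_t=g_{t,T}^{-1}(\xi')$ for one independent uniform $\xi'$, and set $Y_t^+=Q_t(1-V_t)$ and $Y_t^-=Q_t(V_t)$. ∎

## B On Two Doses at Once

We prove Theorem 3. By Lemma 2, it suffices to work with admissible families on $\mathbb R^2$ whose $j$th marginal at $t_j$ is $F_{t_j}$, for $j=0,1$.

**Part (a).** Convexity follows from (F2). Contact with the four sides follows from Theorem 1(b).

For compactness, take a sequence of such families. At each $\tau$, their marginals are dominated by $\Gamma^{|\tau-t_j|}F_{t_j}$, so they are tight. By (2), they are equicontinuous in $\tau$ in total variation. A diagonal subsequence therefore converges weakly at every $\tau$. The limit satisfies (2) and the marginal constraints, and the mixtures (1) converge weakly as well. Their marginal tails are bounded by $G_{t_j}(S_{t_j}(y))$ and $G_{t_j}(F_{t_j}(y))$. These tails are integrable because (7) is finite, so the means converge.

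If both doses are endpoints, let $U=Z+\kappa T$ and $Y_s=Q_s(L(e_s[U-\kappa s]))$, with signs $e_s\in\{-1,1\}$. The sign of $T-t_j$ is constant. Choosing $e_{t_0}$ and $e_{t_1}$ thus attains any desired corner, and convexity gives $\mathcal K=\mathcal R$.

**Part (b).** Relabel so that $t_0$ is an interior dose, and suppose a corner is attained. Then the tail inequalities of Lemma 1 that lead to (7) are equalities for almost every $(y,\tau)$. Both sides are continuous in $\tau$ and right-continuous in $y$, and $\pi$ has full support. So equality holds everywhere:
$$L^{-1}\big(P_\tau(Y_{t_j}>y)\big)=L^{-1}\big(S_{t_j}(y)\big)+e_j\kappa|\tau-t_j|,\qquad e_j\in\{-1,1\}.$$

Since there are no atoms, we can choose a threshold event $A$ for $Y_{t_1}$ and a threshold event $C$ for $Y_{t_0}$, each of $P_{t_0}$-probability $1/2$. After taking complements if necessary, for small $|\eta|$,
$$P_{t_0+\eta}(A)=L(\kappa\eta),\qquad P_{t_0+\eta}(C)=L(\kappa|\eta|).$$

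Take $\eta>0$. From $t_0$ to $t_0+\eta$, the probabilities of $A^c$ and $C^c$ both shrink by the factor $\Gamma^{-\eta}$, the smallest that (2) allows. Every subset of either event must then shrink by exactly this factor, and so must their union. Write $p=P_{t_0}(A^c\cup C^c)$. Applying (2) to the complement of the union gives
$$1-\Gamma^{-\eta}p\le\Gamma^\eta(1-p),\qquad\text{that is,}\qquad p\le\frac{\Gamma^\eta}{1+\Gamma^\eta}.$$
Letting $\eta\downarrow0$ yields $P_{t_0}(A^c\cup C^c)\le1/2$.

The same argument from $t_0$ to $t_0-\eta$ yields $P_{t_0}(A\cup C^c)\le1/2$. But these two probabilities sum to $1+P_{t_0}(C^c)=3/2$, a contradiction.

**Part (c).** We have
$$B_0=\big(\overline m(t_1)-\mu_{t_1}\big)+\big(\mu_{t_0}-\underline m(t_0)\big).$$
Take an extremal family in one coordinate, and let the other coordinate be independent with its observed law at every $\tau$. This shows that $B$ is at least each summand, so $B\ge B_0/2$.

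For optimality, take $\mathcal T=[0,1]$, $t_0=1/4$, $t_1=3/4$, and Bernoulli$(1/2)$ outcomes. Let $\pi$ have a positive density and lie within $W_1$ distance $\eta$ of equal point masses at $0$ and $1$. By (3),
$$B_0=\frac12\sum_{j=0,1}\int\big(1-\Gamma^{-|\tau-t_j|}\big)\,\pi(d\tau),\qquad\text{so}\qquad\lim_{\kappa\to0}\frac{B_0}{\kappa}\ge\frac12-\eta.$$

Let $p_\tau(w)$ be a feasible family on $\{0,1\}^2$, and let $\bar p=\int p_\tau\,\pi(d\tau)$. Then
$$\mathbb EY_{t_j}-\tfrac12=\sum_w(w_j-\tfrac12)\big(\bar p(w)-p_{t_j}(w)\big).$$
Using $|a|+|b|=\max\{|a-b|,|a+b|\}$, the bias is at most
$$\frac12\sum_w\max\Big\{|p_{t_1}(w)-p_{t_0}(w)|,\ |2\bar p(w)-p_{t_0}(w)-p_{t_1}(w)|\Big\}.$$

Each $p_\tau(w)$ is Lipschitz in $\tau$ with constant $c_w=\kappa\Gamma p_0(w)$. The first entry of the maximum is at most $c_w/2$. Since $|2\bar p(w)-p_0(w)-p_1(w)|\le2\eta c_w$, the second is at most $c_w(1/2+2\eta)$. As $\sum_wc_w=\kappa\Gamma$, we obtain $B\le\kappa\Gamma(1/4+\eta)$. Letting $\kappa\to0$ and then $\eta\to0$ sends $B/B_0$ to $1/2$. ∎

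## C Details on the Anchor Point

We prove Theorem 4. If the family in Lemma 2 is anchored, then so are the laws of $U$ and of every $Y_s$, because they are its images under fixed kernels. It therefore suffices to construct an anchored family at the dose $t$.

**Part (a).** By Lemma 1, $\zeta(\tau)=L^{-1}(P_\tau(A))$ is $\kappa$-Lipschitz, with $\zeta(t)=z$. If $\nu(A)=L(a)$, the anchor gives $\zeta(0)=a$. Hence $|a-z|\le\kappa|t|$ and $\zeta_a^-\le\zeta\le\zeta_a^+$. Applying $L$ and integrating proves necessity.

Conversely, suppose the conditions hold. Both $\zeta_a^\pm$ are $\kappa$-Lipschitz, equal $z$ at $t$, and equal $a$ at $0$. By the intermediate value theorem, some convex combination $\zeta$ of them satisfies $\int L(\zeta)\,d\pi=L(a)$. Set
$$P_\tau=L(\zeta(\tau))\,F_t(\cdot\mid A)+\big(1-L(\zeta(\tau))\big)\,F_t(\cdot\mid A^c).\tag{8}$$
This is the image of $\mathrm{Lap}(\zeta(\tau))$ under a fixed kernel, so it is admissible. It is anchored, has $P_t=F_t$, and gives $\nu(A)=L(a)$.

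**Part (b).** Write $\lambda_\rho^-$ and $\lambda_\rho^+$ for the two integrands. The integral of $\lambda_\rho^-$ is convex and continuous in $\rho$. The integral of $\lambda_\rho^+$ is either concave and continuous, or infinite for all $\rho>0$. Both conditions hold at $\rho=1$, so $J$ is a compact interval containing $1$.

For $F_t(A)>0$, put $\lambda(\tau)=P_\tau(A)/F_t(A)$ and $\rho=\nu(A)/F_t(A)$. Then $\log\lambda$ is $\kappa$-Lipschitz, $\lambda(t)=1$, and $\lambda(0)=\rho=\int\lambda\,d\pi$. Thus $\lambda_\rho^-\le\lambda\le\lambda_\rho^+$ and $\rho\in J$. Since $A$ was arbitrary, $d\nu/dF_t\in J$ almost everywhere.

For sharpness, let $\rho$ be interior to $J$; if $J=\{1\}$ there is nothing to prove. The inequality $\rho\le\int\lambda_\rho^+d\pi$ is strict at $1$, so by concavity it is strict at $\rho$. For large $n$ we then have
$$\int\lambda_\rho^-\,d\pi\le\rho<\int\min(\lambda_\rho^+,n)\,d\pi.$$
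Both integrands are bounded, have $\kappa$-Lipschitz logarithms, equal $1$ at $t$, and equal $\rho$ at $0$. Some convex combination $\lambda$ has these same properties and satisfies $\int\lambda\,d\pi=\rho$.

As $F_t$ has no atoms, choose $A$ with $u=F_t(A)>0$ so small that $u\lambda\le1/2$. Then $\zeta=L^{-1}(u\lambda)=\log(2u\lambda)$ is $\kappa$-Lipschitz. The family (8) is anchored and has $d\nu/dF_t=\rho$ on $A$. ∎

## D Correctness of the Linear Program

We prove Theorem 5. Constraint 2 implies $|\partial_\tau q|\le\kappa q$ on every cell, which gives (2). Lemma 2 then shows that $\mathcal I_h\subseteq\mathcal I$. The polytope is nonempty, because it contains the product of the $F_{t_j}$. We may therefore assume $\varepsilon\le1$.

Let $p(\tau,w)$ be a feasible admissible family, with average $\bar p=\int p\,d\pi$. Put $M(w)=\max_\tau p(\tau,w)$. Then $p(\cdot,w)$ is $\kappa M(w)$-Lipschitz.

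**Interpolation.** Let $p^h$ be the piecewise linear interpolant of $p$ on the grid. Suppressing $w$, on each cell we have
$$|p-p^h|\le\tfrac12\kappa Mh,\qquad|\partial_\tau p^h|\le\kappa\max_{\text{cell}}p\le\kappa\,(p^h+\kappa Mh).$$
Define $e(w)=\beta^{-1}\int(p-p^h)\,d\pi$. Then $\sum_we(w)=0$ and $|e|\le\kappa Mh/(2\beta)$. The function $p^h+e\psi$ is linear on each cell, agrees with $p$ on $N$, and has average exactly $\bar p$.

**An unconfounded law.** Let $\tau_c$ be the midpoint of $\mathcal T$, and put $c_0=\Gamma^{-H/2}$. By (2), the $j$th marginal of $c_0\,p(\tau_c,\cdot)$ is dominated by $F_{t_j}$. Write the remainder as $(1-c_0)F_j'$, where $F_j'$ is a probability law, and set
$$p^*=c_0\,p(\tau_c,\cdot)+(1-c_0)\bigotimes_jF_j'.$$
This law has marginals $F_{t_j}$, and it satisfies $p^*\ge c_0\,p(\tau_c,\cdot)\ge\Gamma^{-H}M$.

**Mixing.** Let $q=(1-\varepsilon)(p^h+e\psi)+\varepsilon p^*$. Since $0\le\psi\le H$ and $|\psi'|\le1$, on each closed cell
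$$\kappa q-|\partial_\tau q|\ \ge\ \varepsilon\kappa\Gamma^{-H}M-\kappa^2Mh-(1+\kappa H)|e|\ \ge\ 0,$$
by the choice of $\varepsilon$. Thus $q\ge0$ and constraint 2 holds. Also $\sum_wq(\tau,w)=1$.

On $N$ we have $q=(1-\varepsilon)p+\varepsilon p^*$, and the average of $q$ is $(1-\varepsilon)\bar p+\varepsilon p^*$. Constraints 1 and 3 follow. This average belongs to $\mathcal I_h$ and lies within total variation distance $\varepsilon$ of $\bar p$. ∎
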